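\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\chr}{char}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Injective simple modules over group algebras]{Injective simple modules \\ over group algebras of uncountable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field, and let $G$ be a locally finite group with no element of order $\chr K$. Farkas and Snider proved in 1974 that, if $G$ is countable, a simple $KG$-module is injective exactly when it has finite dimension over its endomorphism ring. We show that countability cannot be omitted. For each finite field $K$ and each prime $q\neq \chr K$ we construct a metabelian $q$-group of finite exponent having an infinite dimensional injective simple module whose endomorphism ring is finite. This group has cardinality $2^{\aleph_0}$, which is least possible. No group of finite exponent gives such an example over an infinite field, and no locally finite group does so over a field which is not algebraic over a finite field.
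\end{abstract}

\maketitle

\section{Introduction}\label{IntroSection}

Over the group algebra $KG$ of a finite group whose order is invertible in the field $K$, every module is injective. When $G$ is infinite the injective modules tend to be very large, and it is unusual for a simple module to be among them. Farkas and Snider \cite{FS} showed that the trivial module is injective precisely when $G$ is locally finite and has no element of order $\chr K$. Their work, completed by Hartley \cite{H1}, also identifies the \emph{countable} groups all of whose simple modules are injective: they are the groups of this kind which have an abelian subgroup of finite index. (See \cite{H2} and \cite{M} for related work.)

Behind the second result stands a theorem about individual modules. Call a simple module \emph{endofinite} if it has finite dimension over its endomorphism ring. For a countable group of the above kind, the injective simple modules are exactly the endofinite ones. Countability enters through a dimension count, which gives no information once $G$ has $2^{\aleph_0}$ elements. For von Neumann regular algebras in general some restriction on size is certainly needed, since the dual of an infinite dimensional vector space $V$ is an injective simple right $\End_K(V)$-module. Group algebras are far more special than full linear rings, however, and to our knowledge it has remained undecided whether the criterion holds for uncountable groups. We show that it does not, and that the outcome depends on the field.

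In Section \ref{FiniteSection} we attach to each group $P$ an extension $G$ of an abelian group by $P$, together with a faithful simple $KG$-module. Our main result, Theorem \ref{main}, says that this module is injective when $K$ is finite. The counterexample follows in Corollary \ref{counterexample}. We also find (Corollary \ref{universal}) that every representation of every group over a finite field lies inside an injective simple module for a larger group. In Section \ref{ExtSection} we examine how far the example can be varied. By producing large $\Ext^1$ groups we show that the cardinality of the group cannot be lowered (Proposition \ref{counting}), and that the criterion is valid for all locally finite groups when $K$ is not algebraic over a finite field (Theorem \ref{valued}). For locally finite groups of finite exponent it is valid if and only if $K$ is infinite (Corollary \ref{dichotomy}). The cases which we do not settle are listed in Remark \ref{open}.

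Our conventions are as follows. Rings have an identity, and modules are left modules. A group is \emph{locally finite} if its finitely generated subgroups are finite; this property is preserved by group extensions. If $G$ is locally finite then each finite subset of $KG$ lies in $KF$ for some finite subgroup $F$, so each element of $KG$ is algebraic over $K$. If moreover $G$ has no element of order $\chr K$ (a vacuous condition in characteristic $0$), then each $KF$ is semisimple and $KG$ is von Neumann regular.

\begin{theorem}[Farkas and Snider \cite{FS}]\label{FStheorem}
Let $G$ be a locally finite group with no element of order $\chr K$, and let $S$ be a simple $KG$-module.
\begin{enumerate}
\item If $S$ is endofinite, then $S$ is injective.
\item If $G$ is countable and $S$ is injective, then $S$ is endofinite.
\end{enumerate}
\end{theorem}

We shall apply (1) to an uncountable group, so we recall why it needs no countability. By the density theorem the image $\overline{R}$ of $KG$ in $\End_K(S)$ is simple artinian, so $S$ is injective over $\overline{R}$. As $KG$ is regular, $\overline{R}$ is flat over $KG$. Hence $\Hom_{KG}(-,S)\cong\Hom_{\overline{R}}(\overline{R}\otimes_{KG}-,S)$ is exact.

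The raw material for our construction comes from topological dynamics. Let $P$ be any group, with the discrete topology, and let $\beta P$ be its Stone--\v{C}ech compactification. Thus $P$ is dense in the compact Hausdorff space $\beta P$, and each map $\xi$ from $P$ to a compact Hausdorff space has a unique continuous extension $\overline{\xi}$ to $\beta P$. The clopen subsets of $\beta P$ separate its points. Left translation extends to an action of $P$ on $\beta P$ by homeomorphisms. By Zorn's Lemma and compactness, $\beta P$ has a minimal nonempty closed $P$-invariant subset. We fix one and denote it by $M$; it is known as the \emph{universal minimal flow} of $P$.

\begin{theorem}[Ellis \cite{E}]\label{Ellis}
Let $P$ be any group.
\begin{enumerate}
\item There are a point $u\in M$ and a continuous map $\theta:\beta P\to M$ such that $\theta(h)=hu$ for all $h\in P$, and $\theta(x)=x$ for all $x\in M$.
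\item No element $g\neq 1$ of $P$ fixes a point of $\beta P$.
\end{enumerate}
\end{theorem}

\begin{proof}
We include the standard arguments. For $y\in M$ let $\theta_y:\beta P\to M$ be the continuous extension of $h\mapsto hy$. It commutes with the action of $P$. The maps $\theta_z\circ\theta_y$ and $\theta_{\theta_z(y)}$ agree on $P$, hence everywhere. So $x*y=\theta_y(x)$ is an associative operation on $M$, continuous in $x$. Every nonempty compact Hausdorff semigroup with this one-sided continuity has an idempotent \cite[Theorem 2.5]{HS}. Let $u$ be one, and put $\theta=\theta_u$. The points of $M$ fixed by $\theta$ form a closed invariant set containing $u$, and (1) follows by minimality.

For (2), the graph on $P$ which joins each $h$ to $gh$ has no loops and has all degrees at most $2$. So there is a map $\kappa:P\to\{0,1,2\}$ with $\kappa(gh)\neq\kappa(h)$ for all $h$. The set of $x\in \beta P$ with $\overline{\kappa}(gx)=\overline{\kappa}(x)$ is open and misses $P$, so it is empty.
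\end{proof}

For a discrete set $Z$ we write $C(M,Z)$ for the set of continuous maps $M\to Z$. Each such map has finite image. The group $P$ acts on $C(M,Z)$ by $(g\cdot f)(x)=f(g^{-1}x)$. The characteristic function of a clopen set $U\subseteq M$ is denoted $1_U$.

\begin{definition}\label{maindef}
Let $P$ be a group, $q$ a prime, and $B$ a cyclic group of order $q$. Let $N=C(M,B)$, an abelian group of exponent $q$ under pointwise multiplication. We define
$$G(P,q)=N\rtimes P, \qquad\mbox{where } gcg^{-1}=g\cdot c \ \mbox{ for } g\in P,\ c\in N.$$
Now let $K$ be a field with $\chr K\neq q$. Put $L=K(\zeta)$, where $\zeta$ is a primitive $q$-th root of unity, and identify $B$ with $\langle\zeta\rangle\leq L^\times$. We let $T_K$ denote the $K$-vector space $C(M,L)$, with $G(P,q)$ acting by
$$\big((cg)f\big)(x)=c(x)\,f(g^{-1}x) \qquad (c\in N,\ g\in P,\ f\in T_K,\ x\in M).$$
\end{definition}

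\begin{example}\label{running}
Let $P_0$ be the direct sum of a countably infinite family of groups of order $2$, and let $G_0=G(P_0,2)$. This is a locally finite metabelian group of exponent dividing $4$. For any field $K$ with $\chr K\neq 2$ we have $L=K$. The module $T_K$ consists of the locally constant functions $M\to K$, and $G_0$ acts on these by translations and by changes of sign on clopen sets.
\end{example}

\section{Injective simple modules over finite fields}\label{FiniteSection}

In this section we show that $T_K$ is simple, map it into an explicit injective module, and split that map. Only the last step is sensitive to the field. Here and in the next section it will be convenient to sort fields into three types:
\begin{enumerate}
\item finite fields;
\item fields which are not algebraic over a finite field;
\item infinite fields which are algebraic over a finite field.
\end{enumerate}
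In particular, all fields of characteristic $0$ have type (2).

\medskip

\textbf{Notation.} Until Theorem \ref{main} we keep $P,q,N,K,L$ as in Definition \ref{maindef} and $u,\theta$ as in Theorem \ref{Ellis}. We write $G=G(P,q)$ and $T=T_K$.

\begin{lemma}\label{onto}
The $K$-algebra homomorphism $KN\to C(M,L)$ induced by the inclusion $N\subseteq C(M,L)$ is surjective.
\end{lemma}

\begin{proof}
The image contains the constant function $\zeta$, and hence all constant functions with values in $L=K[\zeta]$. Given a clopen set $U$, let $c\in N$ have value $\zeta$ on $U$ and $1$ elsewhere. Then $1_U=(\zeta-1)^{-1}(c-1)$ lies in the image. The functions $1_U$ span $C(M,L)$ over $L$.
\end{proof}

\begin{proposition}\label{simple}
The $KG$-module $T$ is simple, the group $G$ acts faithfully on it, and $\End_{KG}(T)=L$. If $P$ is infinite, then $T$ is not endofinite.
\end{proposition}

\begin{proof}
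By Lemma \ref{onto}, the submodules of $T$ are the $P$-invariant ideals of the ring $C(M,L)$. Let $I$ be such an ideal, and let $0\neq f\in I$. The set $U$ on which $f$ is nonzero is clopen. Multiplying $f$ by the function equal to $1/f$ on $U$ and to $0$ elsewhere, we get $1_U\in I$. The complement of $\bigcup_{g\in P}gU$ is a closed invariant proper subset of $M$, so it is empty. By compactness $M=g_1U\cup\dots\cup g_nU$ for some $g_i\in P$. Then
$$1=1-\prod_{i=1}^n(1-1_{g_iU})\in I,$$
and $T$ is simple.

Again by Lemma \ref{onto}, an endomorphism $\varphi$ of $T$ is multiplication by the function $\varphi(1)$. This function is $P$-invariant, so it is constant by the minimality of $M$. Conversely, each constant in $L$ gives an endomorphism.

Suppose $cg$ acts trivially on $T$. Applying it to the function $1$ gives $c=1$. Since $T$ separates the points of $M$, the element $g$ then fixes $M$ pointwise, and $g=1$ by Theorem \ref{Ellis}(2).

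Finally, if $P$ is infinite then so is $M$, by Theorem \ref{Ellis}(2). Evaluation at any $n$ distinct points maps $T$ onto $L^n$, so $\dim_LT$ is infinite.
\end{proof}

Our next task is to find an injective module which receives $T$. We obtain it by forgetting continuity, and allowing arbitrary functions along the orbit of $u$.

\begin{lemma}\label{coinduced}
Let $E$ be the $K$-vector space of all functions $P\to L$. The formulas
$$(g\xi)(h)=\xi(g^{-1}h),\qquad (c\xi)(h)=c(hu)\,\xi(h)\qquad (g,h\in P,\ c\in N,\ \xi\in E)$$
make $E$ an injective $KG$-module. Moreover, the map
$$\iota:T\to E,\qquad \iota(f)(h)=f(hu),$$
is a $KG$-homomorphism.
\end{lemma}

\begin{proof}
Let $W$ be the space $L$, with $c\in N$ acting as multiplication by $c(u)$. By Lemma \ref{onto}, $W$ is a simple $KN$-module. It is finite dimensional over $K$, so it is injective by Theorem \ref{FStheorem}(1). Give $H=\Hom_{KN}(KG,W)$ its usual $KG$-module structure, $(r\Phi)(s)=\Phi(sr)$. Since $\Hom_{KG}(-,H)\cong\Hom_{KN}(-,W)$, the module $H$ is injective.

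The left $KN$-module $KG$ is free with basis $P$. So we get a linear bijection $H\to E$ by sending $\Phi$ to the function $\xi(h)=\Phi(h^{-1})$. For $g\in P$ and $c\in N$ we have
\begin{align*}
(g\Phi)(h^{-1})&=\Phi\big((g^{-1}h)^{-1}\big)=\xi(g^{-1}h),\\
(c\Phi)(h^{-1})&=\Phi\big((h^{-1}ch)h^{-1}\big)=(h^{-1}\cdot c)(u)\,\xi(h)=c(hu)\,\xi(h).
\end{align*}
Thus the bijection carries the action on $H$ to the stated action on $E$.

The map $\iota$ is $K$-linear, and for $f\in T$ and $h\in P$ we have
$$\iota(gf)(h)=f(g^{-1}hu)=(g\,\iota(f))(h), \qquad \iota(cf)(h)=c(hu)f(hu)=(c\,\iota(f))(h).$$
This proves the last statement.
\end{proof}

A finite field is compact. This allows us to travel in the opposite direction, from arbitrary functions on $P$ to continuous functions on $M$.

\begin{lemma}\label{splitting}
Suppose that $K$ is finite. Then
$$\pi:E\to T,\qquad \pi(\xi)=\overline{\xi}\,|_M,$$
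is a $KG$-homomorphism, and $\pi\circ\iota$ is the identity of $T$.
\end{lemma}

\begin{proof}
The field $L$ is finite, so each $\xi\in E$ has a continuous extension $\overline{\xi}:\beta P\to L$, and $\pi$ is defined. By uniqueness of extensions, $\pi$ is $K$-linear. For $g\in P$, $c\in N$, $f\in T$ and $x\in\beta P$ we have
$$\overline{g\xi}(x)=\overline{\xi}(g^{-1}x),\qquad
\overline{c\xi}(x)=c(\theta(x))\,\overline{\xi}(x),\qquad
\overline{\iota(f)}(x)=f(\theta(x)).$$
Indeed, in each equation both sides are continuous in $x$, and they agree for $x\in P$ (recall that $\theta(h)=hu$). Now take $x\in M$, so that $\theta(x)=x$. The three equations become $\pi(g\xi)=g\,\pi(\xi)$, $\pi(c\xi)=c\,\pi(\xi)$ and $\pi(\iota(f))=f$.
\end{proof}

Assembling these facts, we arrive at our main result.

\begin{theorem}[Type (1)]\label{main}
Let $K$ be a finite field, let $q\neq\chr K$ be a prime, and let $P$ be any infinite group. Then $T_K$ is an injective simple module over the group algebra of $G(P,q)$, on which $G(P,q)$ acts faithfully. It is infinite dimensional, and its endomorphism ring is the finite field $L$.
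\end{theorem}

\begin{proof}
By Lemmas \ref{coinduced} and \ref{splitting}, $T_K$ is isomorphic to a direct summand of the injective module $E$. The other assertions are contained in Proposition \ref{simple}.
\end{proof}

\begin{corollary}\label{counterexample}
For each prime $q$ there is a locally finite metabelian group $G$, of exponent dividing $q^2$ and cardinality at most $2^{\aleph_0}$, with the following property. For every finite field $K$ with $\chr K\neq q$, the regular algebra $KG$ has an injective simple module which is not endofinite.

In particular, over every finite field, Theorem \ref{FStheorem}(2) is false without the countability hypothesis.
\end{corollary}

\begin{proof}
Let $P$ be a countably infinite abelian group of exponent $q$, and put $G=G(P,q)$. Both $N$ and $G/N$ are abelian of exponent $q$, so $G$ is locally finite, metabelian, and of exponent dividing $q^2$. An element of $N$ is determined by its values on the countable dense subset $Pu$ of $M$, whence $|G|\leq 2^{\aleph_0}$. Now apply Theorem \ref{main}.
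\end{proof}

\begin{example}
Take $K=\F_3$ in Example \ref{running}. Then $C(M,\F_3)$ is an infinite dimensional injective simple module for the $2$-group $G_0$, and its only endomorphisms are $0$ and $\pm1$.
\end{example}

\begin{remark}
Lemma \ref{splitting} has a well known analogue in operator algebras. The continuous functions on the Furstenberg boundary of $P$ form an equivariant retract of $\ell^\infty(P)$, and are injective in a suitable category of operator systems; see Hamana \cite{Ham} and Kalantar and Kennedy \cite{KK}. Over a finite field every function is bounded, and this is why the retraction of Ellis yields injectivity in the category of all modules.
\end{remark}

Since $P$ is arbitrary in Theorem \ref{main}, we may choose it so that $T_K$ contains a prescribed representation.

\begin{corollary}\label{universal}
Let $K$ be a finite field, $H$ any group, and $V$ any $KH$-module. Then there are a group $G\supseteq H$ and an injective simple $KG$-module which contains $V$ as a $KH$-submodule. If $H$ is locally finite, then $G$ may be chosen locally finite.
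\end{corollary}

\begin{proof}
The space $X=\Hom_K(V,K)$ is compact Hausdorff in the topology of pointwise convergence, and $H$ acts on it by $(h\phi)(v)=\phi(h^{-1}v)$. The abstract group $P=X\rtimes H$ acts transitively on $X$ by affine homeomorphisms. The map $P\to X$, $g\mapsto g\cdot 0$, extends to a continuous $P$-equivariant map $\sigma:\beta P\to X$, and $\sigma(M)=X$ by transitivity.

Choose a prime $q\neq\chr K$, and put $G=G(P,q)$. By Proposition \ref{simple} and Lemmas \ref{coinduced} and \ref{splitting}, $T_K$ is simple and injective. For $v\in V$ define $f_v\in T_K$ by $f_v(x)=\sigma(x)(v)$. The map $v\mapsto f_v$ is linear, and it is one-to-one since $\sigma(M)=X$. It is a $KH$-homomorphism, because
$$(hf_v)(x)=\big(h^{-1}\sigma(x)\big)(v)=\sigma(x)(hv)=f_{hv}(x).$$
As $N$ and $X$ are abelian torsion groups, $G$ is locally finite whenever $H$ is.
\end{proof}

\section{Extensions of simple modules which are not endofinite}\label{ExtSection}

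We now turn to the circumstances in which a simple module that is not endofinite must have a nonsplit extension. \emph{In this section $G$ is an arbitrary locally finite group}; elements of order $\chr K$ are allowed.

The extensions we need have a concrete description. Let $e_1,e_2,\dots$ be orthogonal idempotents in a $K$-algebra $R$, and put $J=\bigoplus_n Re_n$. Then
$$0\longrightarrow J\longrightarrow R\longrightarrow R/J\longrightarrow 0$$
is a projective resolution. For any $R$-module $S$ we have $\Hom_R(J,S)\cong\prod_n e_nS$, and so
\begin{equation}\label{extformula}
\Ext^1_R(R/J,S)\ \cong\ \Big(\prod_n e_nS\Big)\Big/\big\{(e_nx)_n \mid x\in S\big\}.
\end{equation}
Thus we must find sequences $(s_n)$, with $s_n\in e_nS$, for which the equations $e_nx=s_n$ have no common solution in $S$. Abrams, Mantese and Tonolo \cite{AMT} compute $\Ext^1$ in this way for the simple modules attached to irrational paths over a Leavitt path algebra. As they do, we obtain many independent classes by restricting one sequence to various infinite sets of indices. For this purpose we fix a family $\mathcal{A}$ of $2^{\aleph_0}$ infinite subsets of $\N$, any two of which have finite intersection.

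The first step is to produce the idempotents.

\begin{lemma}\label{idempotents}
Let $K$ be any field, and let $S$ be a simple $KG$-module which is not endofinite. Then $KG$ contains orthogonal idempotents $e_1,e_2,\dots$ such that $e_nS\neq0$ for all $n$.
\end{lemma}

\begin{proof}
Put $R=KG$ and $D=\End_R(S)$. Let $f\in R$ be an idempotent for which $\dim_D fS$ is infinite. We claim that there is an idempotent $e\in fRf$ with $eS\neq 0$ and with $\dim_D(f-e)S$ infinite.

Choose $D$-independent elements $s,t\in fS$. By the density theorem some $a\in R$ has $as=s$ and $at=0$. Replacing $a$ by $faf$, we may assume $a\in fRf$. Since $a$ is algebraic, $a^m\mu(a)=0$ for some $m\geq1$ and some $\mu\in K[z]$ with $\mu(0)\neq0$. Write $1=\alpha z^m+\gamma\mu$ in $K[z]$, and put $e'=\alpha(a)a^m\in fRf$. Then $(1-e')a^m=0$. It follows that $e'$ is idempotent and that $e's=s$; also $e't=0$. So in the decomposition $fS=e'S\oplus(f-e')S$ both summands are nonzero, and at least one has infinite dimension over $D$. One of $e'$ and $f-e'$ therefore serves as $e$.

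Now start with $f_0=1$. Having found $f_{n-1}$, apply the claim to it to obtain $e_n$, and put $f_n=f_{n-1}-e_n$.
\end{proof}

Given such a module $S$, we fix idempotents as in Lemma \ref{idempotents} and nonzero elements $t_n\in e_nS$, and we write $J_S=\bigoplus_n KGe_n$. The next statement is in essence the counting argument of \cite{FS}.

\begin{proposition}\label{counting}
Let $K$ be any field, and let $S$ be a simple $KG$-module which is not endofinite. If $\dim_KS<2^{\aleph_0}$, then $\Ext^1_{KG}(KG/J_S,S)\neq 0$.

In particular, if $|G|<2^{\aleph_0}$ then every injective simple $KG$-module is endofinite.
\end{proposition}

\begin{proof}
For $I\in\mathcal{A}$ consider the sequence whose $n$-th entry is $t_n$ for $n\in I$, and $0$ otherwise. These sequences are linearly independent, so $\prod_n e_nS$ has dimension at least $2^{\aleph_0}$. Hence the quotient in (\ref{extformula}) is nonzero. For the last statement, $S$ is cyclic, so that $\dim_KS\leq|G|$.
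\end{proof}

So the groups of Corollary \ref{counterexample} have cardinality exactly $2^{\aleph_0}$, and no smaller group would do. For large groups counting is useless, and we replace it by a careful choice of scalars.

\begin{definition}
A subset $Y$ of $KG$ is \emph{spectrally small} if for all $a,b\in KG$ there is a scalar $\lambda\in K$ such that $ayb-\lambda$ is invertible in $KG$ for every $y\in Y$.
\end{definition}

\begin{lemma}\label{diagonal}
Suppose that $KG$ is the union of a chain $Y_1\subseteq Y_2\subseteq\cdots$ of spectrally small subsets. Let $S$ be a simple $KG$-module which is not endofinite. Then
$$\dim_K\Ext^1_{KG}(KG/J_S,S)\geq 2^{\aleph_0}.$$
\end{lemma}

\begin{proof}
Fix $0\neq v\in S$. By simplicity there are $b_n\in KG$ with $b_nt_n=v$. Choose $\lambda_n\in K$ so that $e_nyb_n-\lambda_n$ is invertible for all $y\in Y_n$.

We first check that no $x\in S$ satisfies $e_nx=\lambda_nt_n$ for infinitely many $n$. Write $x=yv$ with $y\in KG$. For all sufficiently large $n$ we have $y\in Y_n$, and then
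$$e_nx-\lambda_nt_n=(e_nyb_n-\lambda_n)t_n\neq0.$$

For $I\in\mathcal{A}$ let $s_I\in\prod_n e_nS$ have $n$-th entry $\lambda_nt_n$ for $n\in I$, and $0$ otherwise. Suppose that a nontrivial linear combination of the $s_I$ has the form $(e_nx)_n$. After scaling, some $s_I$ occurs with coefficient $1$. Each of the finitely many other sets involved meets $I$ in a finite set. So $e_nx=\lambda_nt_n$ for all but finitely many $n\in I$, which we have just excluded. Hence the $s_I$ give linearly independent elements of the quotient (\ref{extformula}).
\end{proof}

Over a field of the second type, spectrally small sets are supplied by an absolute value.

\begin{theorem}[Type (2)]\label{valued}
Let $K$ be a field which is not algebraic over a finite field, and let $G$ be any locally finite group. If $S$ is a simple $KG$-module which is not endofinite, then $\dim_K\Ext^1_{KG}(KG/J_S,S)\geq2^{\aleph_0}$.

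In particular, every injective simple $KG$-module is endofinite.
\end{theorem}

\begin{proof}
The field $K$ contains $\mathbb{Q}$ or a rational function field $\F_p(z)$, and each of these has a nontrivial non-archimedean absolute value. Such an absolute value extends to every extension field: one uses the Gauss norm for a transcendence basis, and then the extension theorem for algebraic extensions. So $K$ has a nontrivial, and therefore unbounded, non-archimedean absolute value $|\cdot|$. Define
$$\Big\|\sum_{g}k_gg\Big\|=\max_g|k_g|.$$
By the ultrametric inequality, $\|rs\|\leq\|r\|\,\|s\|$ for all $r,s\in KG$. The sets $Y_n=\{y\in KG\mid \|y\|\leq n\}$ form a chain with union $KG$. By Lemma \ref{diagonal}, it is enough to show that they are spectrally small.

Given $n$ and $a,b\in KG$, choose $\lambda\in K$ with $|\lambda|>n\|a\|\,\|b\|$. Let $y\in Y_n$, and let $F$ be a finite subgroup of $G$ with $ayb\in KF$. For $0\neq w\in KF$ we have
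$$\|aybw\|\leq n\|a\|\,\|b\|\,\|w\|<\|\lambda w\|,$$
so $(ayb-\lambda)w\neq0$. Since $KF$ is finite dimensional, $ayb-\lambda$ is invertible in $KF$.
\end{proof}

A field of the third type has no nontrivial absolute value. In its place we use the degrees of minimal polynomials, which can be controlled by the solution of the restricted Burnside problem: \emph{for all positive integers $m$ and $\ell$, there is a bound on the orders of the finite $m$-generator groups of exponent dividing $\ell$.} This theorem was completed by Zelmanov; see \cite{V}.

\begin{theorem}[Type (3)]\label{algebraic}
Let $K$ be an infinite field which is algebraic over a finite field. Let $G$ be a locally finite group which is the union of a chain $G_1\leq G_2\leq\cdots$ of subgroups of finite exponent. If $S$ is a simple $KG$-module which is not endofinite, then $\dim_K\Ext^1_{KG}(KG/J_S,S)\geq2^{\aleph_0}$.

In particular, every injective simple $KG$-module is endofinite.
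\end{theorem}

\begin{proof}
Write $K$ as the union of a chain $K_1\subseteq K_2\subseteq\cdots$ of finite fields. Let $Y_n$ consist of the elements of the group algebra $K_nG_n$ whose support has at most $n$ elements. These sets form a chain with union $KG$, and again it is enough to show that they are spectrally small.

Given $n$ and $a,b\in KG$, choose $m\geq n$ with $a,b\in Y_m$. For $y\in Y_n$, the supports of $a$, $y$ and $b$ generate a finite subgroup $F$ of $G_m$ with at most $3m$ generators. So $|F|\leq d$ for an integer $d$ which does not depend on $y$. As $ayb\in K_mF$, there is a nonzero polynomial $\mu\in K_m[z]$ of degree at most $d$ with $\mu(ayb)=0$.

There are only finitely many nonzero polynomials over $K_m$ of degree at most $d$. Since $K$ is infinite, some $\lambda\in K$ is a root of none of them. For each $y\in Y_n$ the corresponding $\mu$ is then coprime to $z-\lambda$, and so $ayb-\lambda$ is invertible.
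\end{proof}

For groups of finite exponent, our three theorems together cover all fields.

\begin{corollary}\label{dichotomy}
The following are equivalent for a field $K$.
\begin{enumerate}
\item $K$ is infinite.
\item For every locally finite group $G$ of finite exponent, every injective simple $KG$-module is endofinite.
\item For every locally finite group $G$ of finite exponent with no element of order $\chr K$, a simple $KG$-module is injective if and only if it is endofinite.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) $\Rightarrow$ (2) follows from Theorems \ref{valued} and \ref{algebraic}, and (2) $\Rightarrow$ (3) from Theorem \ref{FStheorem}(1). If $K$ is finite then (3) fails, by Corollary \ref{counterexample}.
\end{proof}

\begin{example}\label{final}
Let us return once more to the group $G_0$ of Example \ref{running}, with $K$ any field of characteristic different from $2$. The module $T_K$ is always simple, with endomorphism ring $K$. By Theorem \ref{main} and Corollary \ref{dichotomy}, it is injective if and only if $K$ is finite.

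Even when $K$ is finite, $KG_0$ has simple modules which are not injective. Let $V$ be the submodule of $E$ consisting of the finitely supported functions, with its natural basis $\{\delta_h\mid h\in P_0\}$. The group $N$ acts on $K\delta_h$ by the character $c\mapsto c(hu)$. These characters are distinct by Theorem \ref{Ellis}(2), and $P_0$ permutes the $\delta_h$ transitively. So $V$ is simple, with endomorphism ring $K$. Its dimension is countably infinite, and by Proposition \ref{counting} it is not injective.
\end{example}

\begin{remark}\label{open}
Two questions are not settled here. First, over a field of type (3), we do not know whether an injective simple module must be endofinite when the locally finite group $G$ is covered by neither Proposition \ref{counting} nor Theorem \ref{algebraic}. Second, in view of Example \ref{final}, our construction does not decide whether an uncountable group \emph{all} of whose simple modules over a finite field are injective must have an abelian subgroup of finite index.
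\end{remark}

\end{document}
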